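\documentclass[oneside,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,esint,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\ddc}{dd^c}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\NN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Capa}{Cap}

\title{Maximal slope and optimal $L^\infty$ estimates}
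\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find optimal integrability conditions for $L^\infty$ estimates of fully nonlinear elliptic equations on compact K\"ahler manifolds.

For the $\mathcal D$-subsolutions of Fang--Ma--Wu, we prove the relative estimate in big classes under a necessary and sufficient condition on the rearrangement of the density. This condition is strictly weaker than Ko{\l}odziej's, already for the Monge--Amp\`ere equation, and it settles a question of Guedj--Lu. For G{\aa}rding elliptic operators we remove the semistability hypothesis: the critical Lebesgue exponent is the maximal slope of the subspace polymatroid.

For the complex $k$-Hessian equation with $k<n$, we go below the range of determinant comparison and reach the sharp Lorentz space $L^{n/k,1/k}$. The volume--capacity inequality at its critical exponent follows.
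\end{abstract}
\maketitle

\section{Introduction}

This paper asks how much integrability the data of a fully nonlinear complex Hessian equation must have for an a priori $L^\infty$ estimate to hold.

Let $(X,\rho)$ be a connected compact K\"ahler manifold of dimension $n\geq2$, scaled so that $\int_X\rho^n=1$, and write $|E|=\int_E\rho^n$. For an admissible pair $(F,\A)$, a smooth closed real $(1,1)$-form $\omega$ and a smooth $\psi>0$, we study $C^2$ solutions of
\begin{equation}\label{eq:main}
F_x(\omega+\ddc u)=\psi(x),\qquad \omega+\ddc u\in\A_x,\qquad \sup_Xu=0.
\end{equation}
The terminology is recalled in Section~\ref{sec:adm}.

For the Monge--Amp\`ere equation, the estimate is due to Yau \cite{Yau}. Ko{\l}odziej \cite{Ko} extended it to densities $f$ with bounded entropy
\[
\Ent_Q(f):=\int_XfQ\bigl(\log(e+f)\bigr)\rho^n,
\]
where $Q:[1,\infty)\to[1,\infty)$ is nondecreasing and
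\begin{equation}\tag{K}\label{eq:K}
\int_1^\infty Q(t)^{-1/n}\,dt<\infty.
\end{equation}
Guo--Phong--Tong \cite{GPT} treated general equations by auxiliary Monge--Amp\`ere equations. Condition~\eqref{eq:K} was then reached for such equations by Qiao \cite{Qi} and Guedj--Lu \cite{GL}. It is also the hypothesis of the recent Monge--Amp\`ere estimates in big classes \cite{ZZ,DZZ}. For $Q(t)=t^n\log^r(e+t)$ it means $r>n$, while the known counterexamples have $r\leq n-1$ \cite{Qi,GL}. Guedj--Lu showed that $r>n-1$ suffices for radial potentials and asked what happens in general \cite[\S2.2]{GL}.

Building on Sui--Sun \cite{SS}, Fang--Ma--Wu \cite{FMW} introduced $\mathcal D$-subsolutions $(\omega,\chi,\gamma)$ for general admissible pairs. Let $[\chi]$ be big, with volume $V_\chi$, and let $W_\chi$ be the largest nonpositive $\chi$-psh function. Their main analytic theorem \cite[Theorem~1.1]{FMW} bounds $W_\chi-u$ from above in terms of $\Ent_Q(e^\gamma/V_\chi)$ with $Q(t)=t^q$, $q>n$.

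Our first result gives the optimal form of that theorem. For $f\geq0$ with decreasing rearrangement $f^*$ on $(0,1)$, put
\begin{equation}\label{eq:N}
\NN(f):=\int_0^1\Bigl(\int_0^sf^*\Bigr)^{1/n}\frac{ds}s,
\qquad
\|f\|_{n,1}:=\int_0^1s^{1/n}f^*(s)\frac{ds}s.
\end{equation}

\begin{thm}\label{thm:A}
Let $(F,\A)$ be an admissible pair satisfying QSH, let $u$ solve \eqref{eq:main}, and set $B=b_\A+\|\tr_\rho\omega\|_{L^\infty}$. Let $(\omega,\chi,\gamma)$ be a $\mathcal D$-subsolution with $[\chi]$ big and $\chi\leq\Lambda\rho$, and set $f=e^\gamma/V_\chi$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\NN(f)\leq N$, then $\sup_X(W_\chi-u)\leq C(X,\rho,\Lambda,B,N)$.
\item Let $\Phi\geq0$ be nonincreasing and integrable on $(0,1)$, with $\NN(\Phi)=\infty$. Then on every $X$ the estimate fails for the Monge--Amp\`ere equation among smooth densities with $f^*\leq1+\Phi$.
\item A bound for $\Ent_Q(f)$ implies the estimate for all such equations if and only if
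\begin{equation}\label{eq:Q}
\int_1^\infty\Bigl(\frac t{Q(t)}\Bigr)^{1/(n-1)}dt<\infty.
\end{equation}
\end{enumerate}
\end{thm}

Thus $L(\log L)^n(\log\log L)^r$ suffices exactly when $r>n-1$. Section~\ref{sec:rel} also covers viscosity supersolutions and weak Monge--Amp\`ere solutions. In particular, the unbounded potentials asked for in \cite{GL} do not exist in the full mass class.

Our second result concerns a G{\aa}rding elliptic operator $G$ of degree $d$ on the Hermitian forms of an $n$-dimensional space $V$. Let $H$ be its top homogeneous part and $r_H(U)=\deg_tH(I+t\pi_U)$ the rank of a subspace $U\subseteq V$. The algebraic theorem of Fang--Ma--Wu \cite[Theorem~1.2]{FMW}, which extends the determinant majorization of Harvey--Lawson \cite{HL}, states that $H\geq\eta\det^{d/n}$ for some $\eta>0$ exactly when $r_H$ is slope semistable. It gives no estimate for unstable operators. We define the \emph{maximal slope}
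\[
\mu(G):=\max_{0\neq U\subseteq V}\frac{\dim_\C U}{r_H(U)}\in[n/d,\infty].
\]
Semistability is the case $\mu(G)=n/d$.

\begin{thm}\label{thm:B}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $G$ be G{\aa}rding elliptic of degree $d\geq1$, let $A\in\mathcal C_G$, and let $\beta>0$. Then
\[
\inf_{P>0}\frac{G(A+P)}{\det(P)^\beta}>0\quad\Longleftrightarrow\quad\beta\leq\frac1{\mu(G)}.
\]
\item Let $(G,\A)$ be an admissible pair on $X$ such that each $G_x$ is G{\aa}rding elliptic of degree $d$, with $\A_x\subseteq\mathcal C^{(1)}_{G_x}$ and $\mu(G_x)\leq\mu<\infty$. Suppose that $[\chi]$ is big and $\omega-\chi\in\A$. Then solutions of \eqref{eq:main} with $F=G$ satisfy $\sup_X(W_\chi-u)\leq C$, where $C$ depends on $\psi$ only through an upper bound for $\NN(\psi^\mu)$. In particular, a bound for $\|\psi\|_{L^p}$ with $p>\mu$ suffices. QSH is not assumed.
\item For every $G$ as in \textup{(1)} there is a flat torus on which the estimate fails for $p=\mu(G)$.
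\end{enumerate}
\end{thm}

Our third result improves on determinant comparison itself. For the $k$-Hessian equation with $k<n$, Dinew--Ko{\l}odziej \cite{DK14} obtained the estimate for $\psi\in L^p$, $p>n/k$. Orlicz refinements appear in \cite{AC,YF}. The best that we know of, by Y.~Fang \cite{YF}, includes $L^{n/k}(\log L)^n(\log\log L)^r$ with $r>n$. We introduce $\mathcal S$-subsolutions, which test the equation on the cone $\overline\Gamma_{n-1}$ in place of the positive cone, and we gain a full logarithm.

\begin{thm}\label{thm:C}
Let $(F,\A)$, $u$ and $B$ be as in Theorem~\ref{thm:A}. If $(\omega,\chi,g)$ is an $\mathcal S$-subsolution with $\chi\geq\varepsilon\rho$, $\varepsilon>0$, and $\|g\|_{n,1}\leq N$, then
\[
\|u\|_{L^\infty}\leq C(X,\rho,\varepsilon,B,N).
\]
In particular, for $1\leq k<n$ and $\omega\in\Gamma_k$, admissible solutions of
\[
(\omega+\ddc u)^k\wedge\rho^{n-k}=\psi\rho^n,\qquad\sup_Xu=0,
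\]
are bounded in terms of $\|\psi^{1/k}\|_{n,1}$. This condition is optimal in the sense of Theorem~\ref{thm:A}\textup{(2)} on flat tori. The space $L^{n/k}(\log L)^r$ suffices exactly when $r>n-1$.
\end{thm}

For real Hessian equations, the analogous Lorentz estimate follows from Labutin's potential estimates \cite{La}. The pointwise form of those estimates is false in the complex case, as the function $\log|z_1|$ shows for $k\geq2$. As an application we prove
\[
|E|\leq C\Capa_k(E)^{n/(n-k)}.
\]
The exponents below $n/(n-k)$ are due to \cite{DK14}. Pang--Sun--Wang--Zhou \cite{PSWZ} recently extended that open range to $(\rho,k)$-big classes, using their solution of B{\l}ocki's integrability conjecture. Our endpoint result is restricted to positive $\chi$. For a general G{\aa}rding operator we determine the critical exponent, but we do not claim the optimal logarithmic correction.

Both analytic proofs build a barrier by adding auxiliary potentials, one for each level of the density, and need no De Giorgi iteration. The main step toward Theorem~\ref{thm:C} is the construction of compactly supported subsolutions that need only a very small background form.

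Section~\ref{sec:adm} fixes the definitions. Sections~\ref{sec:rel}, \ref{sec:slope} and \ref{sec:end} prove the estimates in the three theorems. Section~\ref{sec:ex} contains the counterexamples and the applications to Hessian equations.

\section{Admissible equations and subsolutions}\label{sec:adm}

Let $\Q$ be the bundle of real $(1,1)$-forms. Following \cite[Section~2]{FMW}, a smooth function $F$ on an open set $\A\subset\Q$ forms an \emph{admissible pair} if, in each fiber, $\A_x$ is nonempty and stable under adding semipositive forms, $F_x$ increases strictly in positive definite directions, and $\limsup F_x\leq0$ at $\partial\A_x$. The condition \emph{QSH} means that $\tr_\rho A\geq-b_\A$ on $\A$. By Green's formula it gives
\begin{equation}\label{eq:L1}
\|u\|_{L^1}\leq C(X,\rho)\bigl(b_\A+\|\tr_\rho\omega\|_{L^\infty}\bigr).
\end{equation}

Let $\Gamma_k$ be the open cone of forms with $A^j\wedge\rho^{n-j}>0$ for $1\leq j\leq k$. On $\overline\Gamma_k$ put
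\[
S_k(A)=\bigl(A^k\wedge\rho^{n-k}/\rho^n\bigr)^{1/k}.
\]
By G{\aa}rding's inequality $S_k$ is concave, hence superadditive. By Maclaurin's inequality $S_k\geq S_l$ on $\overline\Gamma_l$ for $k\leq l$.

\begin{defn}
Let $\chi$ be a smooth closed real $(1,1)$-form, and let $\gamma$ and $g\geq0$ be continuous. Call $P\in\Q_x$ a \emph{test form} if
\[
\omega-\chi+P\in\A_x,\qquad F_x(\omega-\chi+P)\leq\psi(x).
\]
The triple $(\omega,\chi,\gamma)$ is a \emph{$\mathcal D$-subsolution} \cite{FMW} if $\det_\rho P\leq e^{\gamma(x)}$ for all test forms $P\geq0$. We call $(\omega,\chi,g)$ an \emph{$\mathcal S$-subsolution} if $S_{n-1}(P)\leq g(x)$ for all test forms $P\in\overline\Gamma_{n-1}$.
\end{defn}

If $u$ solves \eqref{eq:main}, then $\chi+\ddc u$ is a test form at every point. This is the only way the subsolution conditions are used.

The rearrangement $f^*(s)=\inf\{\lambda\geq0:|\{f>\lambda\}|\leq s\}$ satisfies $|\{f>f^*(s)\}|\leq s$ and $\int_Ef\rho^n\leq\int_0^{|E|}f^*$. We write
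\[
m_f(t)=\int_0^{e^{-t}}f^*,\quad\text{so that}\quad \NN(f)=\int_0^\infty m_f(t)^{1/n}dt.
\]
Also $\|g\|_{n,1}=n\int_0^\infty|\{g>\lambda\}|^{1/n}d\lambda$. Throughout, $\eta_r$ is a radial mollifier on $\C^n$ that is supported in $\overline B_r$ and positive in $B_r$.

\section{Optimal relative \texorpdfstring{$L^\infty$}{L-infinity} estimates}\label{sec:rel}

In this section $[\chi]$ is big, $\chi\leq\Lambda\rho$, and $W=W_\chi$. Unless stated otherwise, $C$ depends only on $(X,\rho,\Lambda)$.

\subsection{The scalar estimate}

\begin{thm}\label{thm:scalar}
Let $Z\subsetneq X$ be closed. Let $f\geq0$ be continuous on $X\setminus Z$ and zero on $Z$, with $\NN(f)<\infty$. Let $U\in C(X,\R\cup\{+\infty\})$ satisfy $\{U=+\infty\}=Z$. Assume that
\begin{equation}\label{eq:visc}
\det\nolimits_\rho(\chi+\ddc q)(x)\leq V_\chi f(x)
\end{equation}
whenever $q\in C^2$ touches $U$ from below at $x\notin Z$ and $(\chi+\ddc q)(x)\geq0$. If $t\in\R$ satisfies
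\[
|\{U\leq W-t\}|<e^{-1-4\NN(f)},
\]
then $U\geq W-t-C\NN(f)$ on $X$.
\end{thm}

This extends the exponential case of \cite[Theorem~3.4]{FMW}. It needs neither positivity of $f$ nor $f\in L^p$ for some $p>1$.

\subsection{Technical tools}
Write $\MA(\varphi)=V_\chi^{-1}\langle(\chi+\ddc\varphi)^n\rangle$. We use the following known facts.
\begin{enumerate}[label=(P\arabic*)]
\item If $h\geq0$ lies in $L^p$, $p>1$, and $\int h\rho^n=1$, there is a unique $\phi_h\in\PSH(X,\chi)$ with $\MA(\phi_h)=h\rho^n$ and $\sup\phi_h=0$. It satisfies $0\leq W-\phi_h\leq C_{\chi,p}\|h\|_{L^p}^{1/n}$ \cite[Theorems~A and~4.1]{BEGZ}.
\item There are $\alpha,C_\alpha>0$, depending on $(X,\rho,\Lambda)$, with $|\{\varphi<-t\}|\leq C_\alpha e^{-\alpha t}$ for all $\chi$-psh $\varphi$ with $\sup\varphi=0$. This is Skoda's uniform integrability; see \cite[Lemma~3.6]{FMW}.
\item Let $\varphi$ have full mass and let $v$ have minimal singularities. If $\MA(\varphi)\leq c\MA(v)$ on $\{\varphi<v\}$ for some $c<1$, then $\varphi\geq v$. This follows from the comparison principle \cite[Corollary~2.3]{BEGZ} and the domination principle \cite[Proposition~3.11]{DDL}.
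\item There are $\delta_0>0$ and a $\chi$-psh $\zeta\leq W$ with $\chi+\ddc\zeta\geq\delta_0\rho$ that is smooth on the ample locus $\Omega$ and equals $-\infty$ off $\Omega$ \cite[Theorem~3.17]{Bou}.
\item If $v$ is a bounded psh function on a ball and $(\ddc v)^n\geq h\,(\ddc|z|^2)^n$ with $h\geq0$ continuous, then $\det(\partial_i\partial_{\bar j}(v*\eta_r))^{1/n}\geq h^{1/n}*\eta_r$ \cite[Section~5]{BT}, \cite[Section~1]{EGZ}.
\end{enumerate}

The next bound is implicit in Ko{\l}odziej's method. We include a short proof with uniform constants.

\begin{lem}\label{lem:log}
If $T\geq1$, $0\leq h\leq e^T$ and $\int h\rho^n=1$, then $W-\phi_h\leq CT$.
\end{lem}

\begin{proof}
Let $M(T)$ be the supremum of $W-\phi_h$ over all such $h$. By (P1) with $p=3/2$, we have $M(T)\leq C_\chi e^{T/3n}$.

Given $h$, use (P2) to choose $0\leq t\leq CT$ such that $E=\{\phi_h<-t\}$ has $|E|\leq3^{-n}e^{-T}$. Then $h'=3^nh\one_E+c$ is a probability density for some $c\in[0,1]$, and $h'\leq4^ne^T$. The function $v=\frac12(\phi_{h'}+W)-t$ satisfies $\MA(v)\geq(3/2)^n\MA(\phi_h)$ on $E\supseteq\{\phi_h<v\}$. By (P3), $\phi_h\geq v$. Hence
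\[
M(T)\leq CT+\tfrac12M(T+n\log4).
\]
Iterate this inequality. The remainder after $j$ steps is at most $C_\chi e^{T/3n}2^{-j}4^{j/3}$, which tends to zero. So $M(T)\leq C\sum_j2^{-j}(T+jn\log4)\leq C'T$.
\end{proof}

\subsection{Superposition of auxiliary potentials}

\begin{prop}\label{prop:barrier}
Let $f\geq0$ be measurable with $\NN(f)<\infty$, and let $O$ be a Borel set with $|O|\leq e^{-1-4\NN(f)}$. There is $v\in\PSH(X,\chi)$ with
\[
W-C\NN(f)\leq v\leq W,\qquad\MA(v)\geq2^nf\one_O\,\rho^n.
\]
\end{prop}

\begin{proof}
If $f=0$ almost everywhere, take $v=W$. Otherwise put, for $j\geq0$,
\[
T_j=2^j(1+4\NN(f)),\qquad m_j=m_f(T_j)>0,\qquad\ell_j=f^*(e^{-T_j}).
\]
Up to a null set, $O$ is the disjoint union of $E_0=O\cap\{f\leq\ell_1\}$ and the sets $E_j=O\cap\{\ell_j<f\leq\ell_{j+1}\}$, $j\geq1$. Since $|E_j|\leq e^{-T_j}$, we have $\int_{E_j}f\rho^n\leq m_j$. On $E_j$,
\[
f\leq\ell_{j+1}\leq e^{T_{j+1}}m_{j+1}\leq e^{2T_j}m_j.
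\]
Thus $h_j=m_j^{-1}f\one_{E_j}+c_j$ is a probability density for some $c_j\in[0,1]$, and $h_j\leq e^{3T_j}$. By Lemma~\ref{lem:log}, $\phi_j=\phi_{h_j}$ satisfies $0\leq W-\phi_j\leq CT_j$.

Put $t_j=2m_j^{1/n}$. Since $m_f$ is nonincreasing,
\[
\sum_jt_jT_j\leq4\sum_j\int_{T_j/2}^{T_j}m_f^{1/n}\leq4\NN(f).
\]
In particular $\sum t_j<1$. Therefore
\[
v=\Bigl(1-\sum_jt_j\Bigr)W+\sum_jt_j\phi_j
\]
is a decreasing limit of $\chi$-psh functions, and $W-C\NN(f)\leq v\leq W$. For each $j$ we can write $v=t_j\phi_j+(1-t_j)v_j$ with $v_j$ $\chi$-psh. Multilinearity gives $\MA(v)\geq t_j^nh_j\rho^n\geq2^nf\one_{E_j}\rho^n$. The sets $E_j$ are disjoint, so the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
The set $\{W-U\geq t\}$ is compact. Choose an open neighborhood $O$ of it with $|O|\leq e^{-1-4\NN(f)}$, and take $v$ from Proposition~\ref{prop:barrier}. As in \cite[Lemma~3.9]{FMW}, we perturb by a K\"ahler current. For $0<s<1/2$, set $v_s=(1-s)v+s\zeta-t$.

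Suppose that the upper semicontinuous function $v_s-U$ has a positive maximum at $x_0$. Then $x_0\in\Omega\setminus Z$. Also $x_0\in O$, because $v_s\leq W-t$. Take a coordinate ball centered at $x_0$ with closure in $(O\cap\Omega)\setminus Z$, and write $\chi=\ddc\vartheta$ near it. Choose $\kappa>0$ with $\kappa\,\ddc|z|^2\leq\frac12s\delta_0\rho$. The smooth functions
\[
q_r=(1-s)\bigl((v+\vartheta)*\eta_r-\vartheta\bigr)+s\zeta-t-\kappa|z|^2
\]
decrease to $v_s-\kappa|z|^2$ as $r\downarrow0$. Hence $q_r-U$ has maxima at points $x_r\to x_0$. We have $\chi+\ddc q_r>0$, and (P5) and superadditivity give
\[
\liminf_{r\to0}\det\nolimits_\rho(\chi+\ddc q_r)^{1/n}(x_r)\geq2(1-s)\bigl(V_\chi f(x_0)\bigr)^{1/n}+\tfrac12s\delta_0.
\]
This contradicts \eqref{eq:visc}. So $v_s\leq U$, and letting $s\to0$ gives $v-t\leq U$ on $\Omega$. Since $v$ is quasi-psh, $U$ is continuous and $|X\setminus\Omega|=0$, the inequality holds on $X$.
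\end{proof}

\subsection{Consequences for \texorpdfstring{$\mathcal D$}{D}-subsolutions}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(1)}]
If $q$ touches $u$ from below at $x$, then $\chi+\ddc q\leq\chi+\ddc u$ there. So $U=u$ satisfies \eqref{eq:visc} with $Z=\varnothing$. Since $W\leq0$, we have $|\{u\leq W-t\}|\leq\|u\|_{L^1}/t$. Theorem~\ref{thm:scalar} gives
\begin{equation}\label{eq:explicit}
\sup_X(W-u)\leq1+e^{1+4\NN(f)}\|u\|_{L^1}+C\NN(f).
\end{equation}
Now apply \eqref{eq:L1}.
\end{proof}

\begin{cor}\label{cor:MA}
Let $\varphi\in\PSH(X,\chi)$ satisfy $\sup\varphi=0$ and $\MA(\varphi)=f\rho^n$, where $\int f\rho^n=1$. Then $W-\varphi\leq C\NN(f)$.
\end{cor}

\begin{proof}
We may assume $\NN(f)<\infty$. Here $m_f(t)\geq e^{-t}$, so $\NN(f)\geq n$. By (P2), Proposition~\ref{prop:barrier} applies to $O=\{\varphi<-t\}$ for some $t\leq C\NN(f)$. Then (P3) gives $\varphi\geq v-t$.
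\end{proof}

\begin{lem}\label{lem:entropy}
If \eqref{eq:Q} holds, then $\NN(f)\leq C_n+C_{n,Q}\Ent_Q(f)^{1/n}$. If \eqref{eq:Q} fails, there is a nonincreasing $\Phi$ on $(0,1)$ with $\Ent_Q(1+\Phi)<\infty$ and $\NN(\Phi)=\infty$.
\end{lem}

\begin{proof}
By monotonicity of $Q$, condition \eqref{eq:Q} says that $(2^iQ(2^i)^{-1/n})_{i\geq0}$ lies in $\ell^{n/(n-1)}$. Let $a_i$ be the integral of $f$ over $\{2^i\leq\log(e+f)<2^{i+1}\}$. Then
\[
\sum_iQ(2^i)a_i\leq\Ent_Q(f),\qquad m_f(0)=\sum_ia_i,\qquad m_f(2^{j+1})\leq e^{-2^j}+\sum_{i\geq j}a_i.
\]
Consequently
\[
\NN(f)\leq2m_f(0)^{1/n}+\sum_{j\geq0}2^{j+1}m_f(2^{j+1})^{1/n}\leq C_n+C_n\sum_i2^ia_i^{1/n},
\]
and H\"older's inequality gives the first assertion.

If \eqref{eq:Q} fails, the converse of H\"older's inequality gives $a_i\geq0$ with $\sum Q(2^{i+1})a_i\leq1$ and $\sum2^ia_i^{1/n}=\infty$. Let $\Phi$ be nonincreasing, equal to $e^{2^i}$ on an interval of length $a_ie^{-2^i}$ for each $i$, and zero elsewhere. Then $\Ent_Q(1+\Phi)\leq Q(2)+2$. Also $m_\Phi(2^i)\geq a_i$, so $\NN(\Phi)=\infty$.
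\end{proof}

Theorem~\ref{thm:A}(3) follows from this lemma and parts (1) and (2). Part (2) is proved in Proposition~\ref{prop:sharp}.

\section{G{\aa}rding elliptic operators and the maximal slope}\label{sec:slope}

\subsection{Definitions and known properties}
We identify Hermitian forms on $V$ with self-adjoint maps. A nonzero polynomial $G$ is \emph{G{\aa}rding elliptic} \cite[Section~4]{FMW} if two conditions hold. First, $\{G>0\}$ has a connected component $\mathcal C_G$ that is stable under adding semipositive forms. Second, whenever $P\geq0$ and $\partial_PG\not\equiv0$, the derivative $\partial_PG$ is G{\aa}rding elliptic and $\mathcal C_G\subseteq\mathcal C_{\partial_PG}$. The intersection of these sets $\mathcal C_{\partial_PG}$ is denoted $\mathcal C^{(1)}_G$. For $\deg G\geq1$ we use three results of Fang--Ma--Wu.
\begin{enumerate}[label=(G\arabic*)]
\item The top part $H$ is positive on positive definite forms \cite[Proposition~4.10]{FMW}.
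\item $G(A+P)-G(A)\geq H(P)\geq0$ for $A\in\mathcal C^{(1)}_G$ and $P\geq0$ \cite[Proposition~4.13]{FMW}.
\item For a unitary basis $\mathbf v$, the polynomial $g_{\mathbf v}(y)=H(\sum y_i\,v_i\otimes\overline{v_i})$ has nonnegative coefficients. Its Newton polytope is the base polytope of the polymatroid $S\mapsto r_H(\operatorname{span}\{v_i:i\in S\})$ \cite[Section~5.2]{FMW}.
\end{enumerate}

\subsection{Growth in semipositive directions}
The next two lemmas bound the growth of $G$ from below and from above by the same rank function.

\begin{lem}\label{lem:greedy}
Let $G_x$ be a continuous family of G{\aa}rding elliptic operators of degree $d$ over a compact base, with $\mu(G_x)\leq\mu<\infty$. There is $c>0$ such that
\[
H_x(I+P)\geq c\det(I+P)^{1/\mu}\qquad\text{for all $x$ and all }P\geq0.
\]
\end{lem}

\begin{proof}
Fix $x$ and a unitary basis $\mathbf v$. By (G3) and Edmonds' greedy algorithm \cite{Ed}, the Newton polytope of $g_{x,\mathbf v}$ has a vertex $\alpha$ with
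\[
\alpha_1+\dots+\alpha_j=r_{H_x}(\operatorname{span}\{v_1,\dots,v_j\})\geq j/\mu\qquad(1\leq j\leq n).
\]
For $y_1\geq\dots\geq y_n\geq1$, summation by parts gives $\sum\alpha_i\log y_i\geq\mu^{-1}\sum\log y_i$. The coefficient of $y^\alpha$ is positive at $(x,\mathbf v)$, so it is bounded below on a neighborhood of $(x,\mathbf v)$. All other coefficients are nonnegative. By compactness of the unitary frame bundle, $g_{x,\mathbf v}(y)\geq c(y_1\cdots y_n)^{1/\mu}$ uniformly for such $y$. Now diagonalize $I+P$ with decreasing eigenvalues.
\end{proof}

\begin{lem}\label{lem:degree}
For every $A$ and every subspace $U$, $\deg_tG(A+t\pi_U)\leq r_H(U)$.
\end{lem}

\begin{proof}
Put $P=\pi_U$. We claim that if $J$ is G{\aa}rding elliptic of degree $e\geq1$ and $\partial_PJ\not\equiv0$, then $\partial_PJ^{\mathrm{top}}\not\equiv0$.

Suppose not. By (G1), $\ell=\partial_I^{e-1}J$ is a nonconstant affine function, and $\partial_P\ell=0$ by assumption. Let $j\leq e-2$ be maximal such that $J'=\partial_I^jJ$ has $\partial_PJ'\not\equiv0$. The G{\aa}rding elliptic polynomial $\partial_PJ'$ is annihilated by $\partial_I$, so by (G1) it is a positive constant. Hence $\{J'>0\}$ is an open epigraph in the direction $P$. It is connected, so it equals $\mathcal C_{J'}$, and it meets every line parallel to $P$. But $\mathcal C_{J'}\subseteq\{\ell>0\}$, and $\ell$ is constant on these lines. Thus $\ell>0$ everywhere, which is impossible. This proves the claim.

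By the claim and induction, if $\partial_P^mG\not\equiv0$, then its top part is $\partial_P^mH$. This is positive at $I$, so $m\leq r_H(U)$.
\end{proof}

\subsection{The estimate}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(1)} and \textup{(2)}]
(1) Suppose $\beta\leq1/\mu(G)$. Choose $\epsilon>0$ with $A-\epsilon I\in\mathcal C_G$. By (G2) and Lemma~\ref{lem:greedy},
\[
G(A+P)\geq H(\epsilon I+P)\geq c\det(I+P/\epsilon)^{1/\mu(G)}\geq c'\det(P)^\beta.
\]
Conversely, if the infimum is positive, take $P=I+t\pi_U$ and let $t\to\infty$. Lemma~\ref{lem:degree} gives $\beta\dim U\leq r_H(U)$.

(2) Since $\A$ is open, $A_0=\omega-\chi-\epsilon\rho\in\A$ for some $\epsilon>0$. For a test form $P\geq0$, (G2) and Lemma~\ref{lem:greedy} give
\[
c\det\nolimits_\rho(P)^{1/\mu}\leq H_x(\epsilon\rho+P)\leq\psi-G_x(A_0).
\]
So $(\omega,\chi,\gamma)$ is a $\mathcal D$-subsolution with $e^\gamma=C(1+\psi)^\mu$. By \eqref{eq:explicit}, it remains to bound $\|u\|_{L^1}$.

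We replace the Laplacian by another linear operator, as Delloque \cite{De} does in the Riemannian setting. The affine function $\ell_x=\partial_I^{d-1}G_x$ is positive at $\omega+\ddc u$. This follows from the nesting of components if $d\geq2$, and from $\psi>0$ if $d=1$. Its linear part is $P\mapsto(d-1)!\,\partial_PH_x(I)$. For a line $U$ we have $r_{H_x}(U)\geq1$, so $\partial_{\pi_U}H_x(I)>0$ by (G3). Thus $\mathcal Lu\geq-C$ for a fixed uniformly elliptic operator $\mathcal L$ with smooth coefficients and no zeroth-order term. Apply the weak Harnack inequality \cite[Theorem~8.18]{GT} to $-u\geq0$ along chains of balls starting at a zero of $u$. This gives $\|u\|_{L^1}\leq C$.

Finally, H\"older's inequality gives $\NN(\psi^\mu)\leq C\|\psi\|_{L^p}^{\mu/n}$ for $p>\mu$.
\end{proof}

\section{Endpoint estimates for \texorpdfstring{$\mathcal S$}{S}-subsolutions}\label{sec:end}

Until the last proof of this section, $n\geq3$. Put
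\[
k=n-1,\qquad\Gamma=\overline\Gamma_k,\qquad S=S_k,\qquad\sigma=\frac1{32n^3}.
\]
For a continuous function $\Psi$, the inequality
\begin{equation}\label{eq:support}
S(b\rho+\ddc\Psi)\geq h
\end{equation}
is understood in the \emph{support sense}. This means that at each $x$ some $C^2$ function $q$ touches $\Psi$ from below and satisfies $b\rho+\ddc q\in\Gamma$ and $S(b\rho+\ddc q)\geq h$ at $x$. When $h=0$ we write $b\rho+\ddc\Psi\in\Gamma$. Such inequalities can be added. At each point, a maximum inherits the inequality of any function that attains it.

Let $\rho_0=\ddc|z|^2$, and normalize distances so that $\rho_0$ gives the Euclidean one. Fix a small $r_*>0$. For $x\in X$ and $r\leq r_*$, take holomorphic coordinates centered at $x$ and dilated by $1/r$. They can be chosen so that $r^{-2}\rho$ is within a small dimensional constant of $\rho_0$ in $C^3(B_8)$, and equals $\ddc\varrho$ with $-C\leq\varrho\leq0$. We call this a \emph{model ball of scale $r$}. In \S\ref{ss:margin} and \S\ref{ss:local}, $\rho$ denotes the rescaled metric, $|\cdot|$ is Lebesgue measure, and all constants are uniform over model balls.

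\subsection{Strict admissibility on deep sublevel sets}\label{ss:margin}
Let $v\in C^\infty(\overline B_4)$ satisfy $v\leq0$ and $\ddc v\in\Gamma$. Put
\[
v_r=v*\eta_r,\qquad a(x,r)=\fint_{B(x,r)}|v|.
\]
Since $k\geq2$, we have $|\ddc v|\leq C\tr_\rho\ddc v$. Integration against a cutoff gives, for $x\in B_3$ and $r\leq1/2$,
\begin{equation}\label{eq:mass}
\fint_{B(x,r)}|\ddc v|\leq Cr^{-2}a(x,2r).
\end{equation}
There is a complex linear isometry between $\rho(x)$ and $\rho(y)$ within $C|x-y|$ of the identity. Hence
\begin{equation}\label{eq:freeze}
\ddc v(y)+C|x-y|\,|\ddc v(y)|\,\rho(x)\in\Gamma_x.
\end{equation}
Averaging and using convexity of $\Gamma_x$, we obtain
\begin{equation}\label{eq:moll}
\ddc v_r(x)+Cr^{-1}a(x,2r)\rho(x)\in\Gamma_x.
\end{equation}

The next lemma says that power growth of $|v|$ toward a point forces a mollification of $v$ into the interior of the cone. It is related to the Liouville theorems of \cite{DK17,FMW2}, and its proof uses a similar reduction of dimension.

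\begin{lem}\label{lem:blowup}
For every $\tau>0$ there is an integer $j\geq1$ with the following property. Put $R=2^j$ and $c_0=R^{-2n-1}$. If $x\in B_3$, $0<s\leq c_0$, $a(x,s)>0$, and
\[
a(x,2^is)\leq2^{-i\tau}a(x,s)\qquad(0\leq i\leq j+1),
\]
then $\ddc v_{Rs}(x)-c_0s^{-2}a(x,s)\rho(x)\in\Gamma_x$.
\end{lem}

\begin{proof}
Suppose that each $j$ has a counterexample $(\rho,v,x,s)$. Set $h_j(z)=v(x+sz)/a(x,s)$ and $\rho_j=\rho(x)$. Then
\[
\fint_{B_1}|h_j|=1,\qquad\fint_{B_{2^i}}|h_j|\leq2^{-i\tau}\quad(i\leq j+1).
\]
By \eqref{eq:mass}, $\fint_{B_r}|\ddc h_j|\leq Cr^{-2}$ for dyadic $r\in[1,R]$.

By separation, there is a linear functional $\ell_j$, nonnegative on the cone $\Gamma(\rho_j)$, with
\[
\ell_j(\rho_j)=1,\qquad\int\eta_R\,\ell_j(\ddc h_j)<c_0.
\]
By \eqref{eq:freeze}, the negative part of $\ell_j(\ddc h_j)$ is at most $CsR|\ddc h_j|$ on $B_R$. Therefore $\int\eta_R|\ell_j(\ddc h_j)|\leq Cc_0$. Since $\eta_R\geq cR^{-2n}$ on $B_{R/2}$,
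\[
\int_{B_{R/2}}|\ell_j(\ddc h_j)|\leq C/R\longrightarrow0.
\]

Both $h_j$ and $\Delta h_j$ are bounded in $L^1_{\mathrm{loc}}(\C^n)$. Along a subsequence, $h_j\to h$ in $L^1_{\mathrm{loc}}$, $\rho_j\to\rho_\infty$ and $\ell_j\to\ell\neq0$. Every mollification $\tilde h$ of $h$ satisfies
\[
\tilde h\leq0,\qquad\ddc\tilde h\in\Gamma(\rho_\infty),\qquad\ell(\ddc\tilde h)=0.
\]
The functional $\ell$ is the pairing with a nonzero semipositive matrix. So $\tilde h$ is harmonic, for a constant metric, on the affine subspaces parallel to a fixed nonzero complex subspace. By Liouville's theorem it is constant on them. Thus $\det\ddc\tilde h=0$. The other elementary symmetric functions of the eigenvalues are nonnegative, because $k=n-1$. Hence $\tilde h$ is psh and bounded above, and so it is constant.

It follows that $h$ is constant. This contradicts $\fint_{B_1}|h|=1$ and $\fint_{B_2}|h|\leq2^{-\tau}$.
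\end{proof}

\begin{lem}\label{lem:w}
For every $N\geq1$ there is $\kappa_0>0$ with the following property. Suppose also that $v\geq-1$ and $\int_{B_4}|v|\leq\kappa\leq\kappa_0$, and put $\theta=\kappa^{1/16n}$. There is $w\in C^\infty(B_3)$ with $|w|\leq\theta$ and $\theta\rho+\ddc w\in\Gamma$ such that
\[
\ddc w(x)-\theta^{-1/2}\rho(x)\in\Gamma_x\quad\text{whenever }v\leq-\theta/2\text{ on }B(x,\kappa^N).
\]
\end{lem}

\begin{proof}
Let $r_0\in(\kappa^N/2,\kappa^N]$ be dyadic, and set
\[
w=\sum_rr^{3/2}v_r,
\]
where $r$ runs over the dyadic numbers in $[r_0,1/2]$. Since $a(x,r)\leq\min\{1,C\kappa r^{-2n}\}$,
\begin{equation}\label{eq:errors}
\sum_rr^{1/2}a(x,2r)\leq C\kappa^{1/4n}=C\theta^4.
\end{equation}
Together with \eqref{eq:moll}, this gives the first two assertions for small $\kappa_0$.

Now suppose $v\leq-\theta/2$ on $B(x,\kappa^N)$. Put $\tau=1/(16nN)$, and choose a dyadic $s\in[r_0,1]$ that maximizes $s^\tau a(x,s)$. Then
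\[
a(x,s)\geq r_0^\tau\theta/2\geq\theta^2/4.
\]
Since $a(x,s)\leq C\kappa s^{-2n}$, we get $s^{2n}\leq C\kappa^{3/4}$, that is, $s\leq C\theta^6$. For small $\kappa_0$, maximality of $s$ shows that Lemma~\ref{lem:blowup} applies. The term $r=Rs$ of $\ddc w(x)$ then lies in $\lambda\rho+\Gamma_x$, where
\[
\lambda=(Rs)^{3/2}c_0s^{-2}a(x,s)\geq c\,\theta^{-3}\theta^2=c\,\theta^{-1}.
\]
By \eqref{eq:moll} and \eqref{eq:errors}, the sum of the other terms lies in $-C\theta^4\rho+\Gamma_x$. The last assertion follows.
\end{proof}

\subsection{Compactly supported subsolutions}\label{ss:local}
We use two facts on a model ball. Let $h>0$ be smooth on $\overline B_4$.
\begin{enumerate}[label=(D\arabic*)]
\item There is a psh $\phi\in C^\infty(\overline B_4)$ with $\det_\rho(\ddc\phi)=h^n$ and zero boundary values \cite{CKNS}. For $p>1$ it satisfies $\|\phi\|_{L^\infty}\leq C_p\|h^n\|_{L^p}^{1/n}$ \cite{Ko}.
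\item There is $v_0\in C^\infty(\overline B_4)$ with $\ddc v_0\in\Gamma_k$, $S(\ddc v_0)=h$ and zero boundary values. Indeed, Collins--Picard \cite[Theorem~1.1]{CP} solve the Dirichlet problem for a Hermitian metric whenever there is a smooth subsolution, and $\phi$ is one. The maximum principle gives $\phi\leq v_0\leq0$.
\end{enumerate}
We also need B{\l}ocki's inequality \cite{Bl}, in the form
\begin{equation}\label{eq:blocki}
\int_{B_4}(-v_0)^k\rho^n\leq C\int_{B_4}h^k\rho^n.
\end{equation}
To check it, put $I_j=\int(-v_0)^j(\ddc v_0)^{k-j}\wedge\rho^{j+1}$. For $1\leq j\leq k$, the form $T=(\ddc v_0)^{k-j}\wedge\rho^j$ is closed and positive, and $\ddc v_0\wedge T\geq0$. Integrate by parts twice with $\rho=\ddc\varrho$. The boundary term $j\int_{\partial B_4}\varrho(-v_0)^{j-1}d^cv_0\wedge T$ is nonpositive. Hence
\[
I_j\leq\int\varrho\,\ddc(-v_0)^j\wedge T\leq j\|\varrho\|_{L^\infty}I_{j-1},
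\]
which gives \eqref{eq:blocki}.

\begin{prop}\label{prop:local}
Let $\delta>0$, and let $K\subseteq\overline B_1$ be compact with $|K|\leq\delta$. There is a continuous $\Psi\leq0$ with compact support in $B_3$ such that
\[
S\bigl(C\delta^{1/n+\sigma}\rho+\ddc\Psi\bigr)\geq\one_K.
\]
\end{prop}

What matters is that the exponent exceeds $1/n$. For the determinant, the corresponding statement is false by conservation of mass.

\begin{proof}
We may assume that $\delta$ is small, since otherwise $\Psi=0$ works.

\emph{Step 1: an auxiliary Hessian equation.}
Choose a smooth $0<h\leq1$ with $h=1$ on $K$ and $\int_{B_4}h^k\leq2\delta$, and take $v_0$ from (D2). Use (D1) with $1/(np)=1/n-\sigma$. This gives
\[
|v_0|\leq M:=C_0\delta^{1/n-\sigma},\qquad C_0\geq1.
\]
Put $v=v_0/M$. Then $-1\leq v\leq0$, and $S(\ddc v)=M^{-1}$ on $K$. By \eqref{eq:blocki},
\[
\int_{B_4}|v|\leq C\delta^{1/k-1/n}\leq\kappa:=\delta^{1/n^2}.
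\]
Apply Lemma~\ref{lem:w} with $N=8n^2$ to obtain $w$. Here $\theta=\delta^{2\sigma}$ and $\kappa^N=\delta^8$.

\emph{Step 2: sup-convolution.}
This regularization was used for Hessian equations by Cheng--Xu \cite{CX} under a curvature assumption. Here the curvature error will be absorbed by $w$. Put $\epsilon=\delta^4$ and, for $x\in B_3$,
\[
\hat v(x)=\max_{y\in\overline B_4}\bigl\{v(y)-\epsilon^{-2}\dist(x,y)^2\bigr\}.
\]
Then $v\leq\hat v\leq0$. A maximizing point $y$ satisfies $\epsilon^{-2}\dist(x,y)^2\leq|\hat v(x)|\leq1$.

Let $\Pi$ be parallel transport along the short geodesic $\gamma$ from $x$ to $y$. For a small parallel field $\xi(t)$ along $\gamma$, the Jacobi equation shows that the curve $\exp_{\gamma(t)}\xi(t)$ has length at most $(1+C|\xi|^2)\dist(x,y)$. Therefore
\[
q(\exp_x\xi)=v(\exp_y\Pi\xi)-\epsilon^{-2}\dist(x,y)^2(1+C|\xi|^2)
\]
touches $\hat v$ from below at $x$. On a K\"ahler manifold, $\Pi$ is unitary and $\ddc$ is the $(1,1)$-part of the Riemannian Hessian. Hence
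\begin{equation}\label{eq:supconv}
C|\hat v|\,\rho+\ddc\hat v\in\Gamma.
\end{equation}
Let $D=\{\hat v\leq-\theta\}$. If $x\in D$, then $v\leq-\theta+4\epsilon^2\leq-\theta/2$ on $B(x,\epsilon^2)=B(x,\kappa^N)$. So Lemma~\ref{lem:w} gives
\begin{equation}\label{eq:margin}
\ddc w-\theta^{-1/2}\rho\in\Gamma\qquad\text{on }D.
\end{equation}

\emph{Step 3: the exceptional set.}
Let $K'=\{x\in K:\hat v(x)\geq v(x)+\theta\}$. The function $v$ is subharmonic for $\rho$. The local maximum principle \cite[Theorem~8.17]{GT} gives
\[
(\hat v(x)-v(x))^2\leq C\fint_{B(x,4\epsilon)}|v(y)-v(x)|^2\,dy.
\]
Caccioppoli's inequality for $v+1$ gives $\int_{B_2}|\nabla v|^2\leq C$. Thus $\int_{B_1}(\hat v-v)^2\leq C\epsilon^2$, and $|K'|\leq C\epsilon^2\theta^{-2}\leq\delta^7$. By (D1) with $p=2$, there is a smooth psh $\phi\leq0$ with
\[
S(\ddc\phi)\geq M^{-1}\ \text{on }K',\qquad|\phi|\leq CM^{-1}\delta^{7/2n}\leq\theta.
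\]

\emph{Step 4: gluing.}
Fix $0\leq\xi_0\in C_c^\infty(B_{3/2})$ with $\xi_0=2$ on $\overline B_1$, and set
\[
\Psi_1=\max\{\hat v,-\xi_0-\theta\}+w-2\theta\leq0.
\]
We claim that $C\theta\rho+\ddc\Psi_1\in\Gamma$. On $D$, each function in the maximum satisfies $C\rho+\ddc(\cdot)\in\Gamma$, and \eqref{eq:margin} absorbs this error. Off $D$, the maximum equals $\hat v$ and $|\hat v|<\theta$. There the claim follows from \eqref{eq:supconv} and $\theta\rho+\ddc w\in\Gamma$.

On $K\setminus K'$ we have $\Psi_1\leq\hat v-\theta<v$. Therefore $\Psi_2=\max\{v,\Psi_1\}+\phi$ satisfies
\[
\Psi_2\leq0,\qquad S(C\theta\rho+\ddc\Psi_2)\geq M^{-1}\one_K,\qquad\Psi_2\geq-5\theta\ \text{off }B_{3/2}.
\]
Fix $0\leq\xi_1\in C_c^\infty(B_3)$ with $\xi_1=1$ on $B_2$. Define $\Psi_3=\Psi_2$ on $B_2$, and $\Psi_3=\max\{\Psi_2,-6\theta\xi_1\}$ off $B_{3/2}$. The two definitions agree on the overlap, and $\Psi_3=0$ where $\xi_1=0$. Moreover, $\Psi_3$ satisfies the same differential inequality with a larger $C$. Since $M\theta=C_0\delta^{1/n+\sigma}$, the function $\Psi=M\Psi_3$ has the required properties.
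\end{proof}

\subsection{The global barrier and the estimate}
We return to $(X,\rho)$. Constants now depend only on $(X,\rho)$.

\begin{prop}\label{prop:global}
Let $0<\delta\leq1$, let $K\subseteq X$ be compact with $|K|\leq\delta$, and let $x_0\in X$. There is a continuous $\Psi\leq0$ on $X$ with
\[
\Psi(x_0)\geq-C\delta^{1/n},\qquad S\bigl(C\delta^{1/n+\sigma}\rho+\ddc\Psi\bigr)\geq\one_K.
\]
\end{prop}

\begin{proof}
Put $\ell=\delta^{1/2n}$ and $R(x)=\dist(x_0,x)$. Take a finite Whitney covering of $\{R\geq\ell\}$ by the unit balls $B_1^i$ of model balls of scales $r_i$. We arrange that $R$ is comparable to $r_i$ on $B_3^i$, that $r_i\geq c\ell$, and that the balls $B_3^i$ have bounded overlap.

In the rescaled coordinates, $K\cap\overline{B_1^i}$ has measure at most $C(\ell/r_i)^{2n}$. Apply Proposition~\ref{prop:local} and multiply the result by $r_i^2$. We obtain $\Psi_i\leq0$, supported in $B_3^i$, with
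\[
S\bigl(C(\ell/r_i)^{2+2n\sigma}\one_{B_3^i}\,\rho+\ddc\Psi_i\bigr)\geq\one_{K\cap B_1^i}.
\]
Hence $\Psi'=\sum\Psi_i$ vanishes at $x_0$ and satisfies
\[
S(b\rho+\ddc\Psi')\geq\one_K,\qquad b=C(1+R^2/\ell^2)^{-1-n\sigma}.
\]
On $\{R<\ell\}$ we have simply chosen $C$ so that $b\geq1$.

It remains to supply the background $b\rho$. In coordinates centered at $x_0$ with $\rho(x_0)=\rho_0$, let
\[
\Theta=-\ell^2(1+|z|^2/\ell^2)^{-n\sigma}.
\]
Relative to $\rho_0$, the form $\ddc\Theta$ has $n-1$ eigenvalues equal to $\lambda=n\sigma(1+|z|^2/\ell^2)^{-1-n\sigma}$. Its last eigenvalue is at least $-n\sigma\lambda$. Since $n\sigma<1/(n-1)$, the vector $(1,\dots,1,-n\sigma)$ lies in the open cone $\Gamma_{n-1}$. So $\ddc\Theta-c_1b\rho\in\Gamma$ on a ball of fixed small radius, for some $c_1>0$.

Let $\zeta\geq0$ be a cutoff supported in this ball and equal to $1$ on the ball of half the radius. Outside the smaller ball, $b$ and the $C^2$ norm of $\zeta\Theta$ are at most $C\ell^{2+2n\sigma}=C\delta^{1/n+\sigma}$. Thus $\Psi=\Psi'+c_1^{-1}\zeta\Theta$ has the required properties.
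\end{proof}

\begin{proof}[Proof of the estimate in Theorem~\ref{thm:C}]
Put $L=\|u\|_{L^1}$, which is bounded by \eqref{eq:L1}. We may assume $L>0$.

If $n=2$, the hypothesis gives $\tr_\rho\ddc u\leq2g$ everywhere. The Green function is $O(\dist^{-2})$, so Green's formula and the rearrangement inequality give $-u\leq L+C\|g\|_{2,1}$.

Let $n\geq3$. Fix $x_0\in X$ and $\delta\in(0,1]$, and put $E=\{u\leq-L/\delta\}$, so that $|E|\leq\delta$. Choose an integer $j_0$ with $2^{j_0}\leq\varepsilon/2$. For $j\geq j_0$ let $K_j=E\cap\{g\geq2^j\}$. Only finitely many $K_j$ are nonempty, and
\begin{equation}\label{eq:layers}
g<\varepsilon/2+\sum_{j\geq j_0}2^j\one_{K_j}\qquad\text{on }E.
\end{equation}
For each nonempty $K_j$, apply Proposition~\ref{prop:global} with $\delta_j=\min\{\delta,|\{g>2^{j-1}\}|\}>0$ to obtain $\Psi_j$. We have $\sum2^j\delta_j^{1/n}\leq CN$. So $\Psi=\sum2^j\Psi_j\leq0$ satisfies
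\[
\Psi(x_0)\geq-CN,\qquad S\bigl(C_1N\delta^\sigma\rho+\ddc\Psi\bigr)\geq\sum_j2^j\one_{K_j}.
\]
Choose $\delta=(1+2C_1N/\varepsilon)^{-1/\sigma}$, so that $C_1N\delta^\sigma\leq\varepsilon/2$.

Let $x_1$ minimize $u-\Psi$. At $x_1$, the form $\ddc u$ dominates $\ddc q$ for every support function $q$ of $\Psi$. Since $\chi\geq\varepsilon\rho$, it follows that at this point
\[
\chi+\ddc u\in\Gamma,\qquad S(\chi+\ddc u)\geq\varepsilon/2+\sum_j2^j\one_{K_j}.
\]
The $\mathcal S$-subsolution condition bounds the left side by $g(x_1)$. By \eqref{eq:layers}, $x_1\notin E$. Hence
\[
u(x_0)\geq\Psi(x_0)+u(x_1)-\Psi(x_1)\geq-CN-L/\delta.
\]
As $x_0$ is arbitrary, $\|u\|_{L^\infty}\leq CN+L(1+2C_1N/\varepsilon)^{32n^3}$.
\end{proof}

\section{Examples and Applications}\label{sec:ex}

We first prove sharpness, and then apply Theorem~\ref{thm:C} to Hessian equations. We use the theorems of Yau \cite{Yau} for $k=n$ and Dinew--Ko{\l}odziej \cite{DK17} for $k<n$: if $\psi>0$ is smooth and $\int\psi\rho^n=1$, then $S_k(\rho+\ddc u)^k=\psi$ has a smooth solution with $\rho+\ddc u\in\Gamma_k$ and $\sup u=0$.

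\begin{prop}\label{prop:sharp}
Let $\Phi\geq0$ be nonincreasing and integrable on $(0,1)$. Assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $k=n$ and $\NN(\Phi)=\infty$;
\item $k<n$, $X$ is a flat torus, and $\|\Phi^{1/k}\|_{n,1}=\infty$.
\end{enumerate}
Then there are smooth admissible solutions of $S_k(\rho+\ddc u_j)^k=\psi_j$ with $\sup u_j=0$, $\psi_j^*\leq1+\Phi$ and $\inf u_j\to-\infty$.
\end{prop}

\begin{proof}
Multiplying $\Phi$ by a small constant, we may assume $\int\Phi\leq1/2$. Take a coordinate ball $B_{r_0}$, with flat coordinates in case (b). Choose $c_1$ with $|B_r|\leq c_1r^{2n}$, and shrink $r_0$ so that $c_1r_0^{2n}\leq1$. The function $h(z)=\Phi(c_1|z|^{2n})$, extended by zero, satisfies $h^*\leq\Phi$. Choose smooth radial functions $0\leq h_j\leq h$, compactly supported in the ball, that converge to $h$ almost everywhere. Let $u_j$ be the solution for $\psi_j=h_j+1-\int h_j\rho^n$.

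Write $\rho=\ddc\varrho$ on the ball, and let $v_j(|z|)$ be the $U(n)$-average of $u_j+\varrho$. By concavity, $(\ddc v_j)^k\wedge\rho_0^{n-k}\geq c\,h_j\rho_0^n$. Stokes' theorem gives $r^{2n-k}v_j'(r)^k\geq c\int_{B_r}h_j\rho_0^n$. We integrate in $r$ and use $v_j(r_0)\leq C$ and Fatou's lemma. For some $s_0>0$,
\[
C+\liminf_j\bigl(-u_j(0)\bigr)\geq c\int_0^{s_0}\Bigl(s^{k/n-1}\int_0^s\Phi\Bigr)^{1/k}\frac{ds}s.
\]
In case (a) this diverges by hypothesis. In case (b) it diverges because $\int_0^s\Phi\geq s\Phi(s)$.
\end{proof}

Case (a), with $\omega=\chi=\rho$ and $e^\gamma=\psi_j$, proves Theorem~\ref{thm:A}(2).

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(3)}]
Let $U$ attain $\mu(G)$, and put $m=\dim U$ and $r=r_H(U)$. Choose unitary coordinates $z=(z',z'')$, $z'\in\C^m$, with $\pi_U=\ddc|z'|^2$. Let $X$ be the quotient of $\C^n$ by a square lattice in these coordinates. Fix a constant form $\omega\in\mathcal C_G$ and a small multiple $\chi$ of $\rho$ with $\omega-\chi\in\mathcal C_G$. Then $W_\chi=0$.

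Let $\zeta(z')\geq0$ be a cutoff with small support, equal to $1$ near $0$. Set
\[
\varphi_\epsilon=-\log\bigl(-\log(|z'|^2+\epsilon)\bigr),\qquad u_\epsilon=\tau\zeta\varphi_\epsilon.
\]
The function $\varphi_\epsilon$ is psh. So, for a small fixed $\tau>0$, we have $\omega+\ddc u_\epsilon\in\mathcal C_G$ for all small $\epsilon$. Also
\[
\ddc u_\epsilon\leq Ct_\epsilon\pi_U,\qquad t_\epsilon=1+\zeta\Delta\varphi_\epsilon.
\]
By (G2) and Lemma~\ref{lem:degree}, $\psi_\epsilon=G(\omega+\ddc u_\epsilon)$ satisfies $0<\psi_\epsilon\leq Ct_\epsilon^r$.

The functions $t_\epsilon$ are bounded in $L^m$. For $m=1$ this follows by integration by parts. For $m\geq2$ it follows from $\Delta\varphi_\epsilon\leq C|z'|^{-2}\bigl|\log|z'|\bigr|^{-1}$. Hence $\psi_\epsilon$ is bounded in $L^{m/r}$, which means $L^\infty$ if $r=0$. But $\sup u_\epsilon=0$ and $u_\epsilon(0)\to-\infty$.
\end{proof}

\begin{example}
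Let $V=E_1\oplus E_2$ be an orthogonal splitting with $\dim E_i=n_i\geq1$, and let $G(A)=(\tr_{E_1}A)^{a_1}(\tr_{E_2}A)^{a_2}$ with integers $a_i\geq1$. Fang--Ma--Wu show that $G$ is G{\aa}rding elliptic, and that its determinantal capacity vanishes unless $n_1/a_1=n_2/a_2$ \cite[Sections~4.5 and~5.3]{FMW}. A nonzero subspace of $E_i$ has rank $a_i$, and every other nonzero subspace has rank $a_1+a_2$. So
\[
\mu(G)=\max\{n_1/a_1,\ n_2/a_2\}.
\]
Theorem~\ref{thm:B} gives the estimate for all $a_1,a_2$, and this number is the exact threshold for $p$.
\end{example}

\begin{proof}[Proof of the remaining assertions of Theorem~\ref{thm:C}]
The pair $(S_k^k,\Gamma_k)$ is admissible and satisfies QSH. Choose $\varepsilon>0$ with $\omega-\varepsilon\rho\in\Gamma_k$, and put $\chi=\varepsilon\rho$. A test form $P\in\overline\Gamma_{n-1}$ satisfies
\[
S_{n-1}(P)\leq S_k(P)\leq S_k(\omega-\chi+P)\leq\psi^{1/k}.
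\]
So we may take $g=\psi^{1/k}$. Optimality is Proposition~\ref{prop:sharp}(b).

For $r>n-1$, H\"older's inequality gives
\[
\sum_{j\geq1}2^j|\{g>2^j\}|^{1/n}\leq\Bigl(\sum_{j\geq1}j^r2^{jn}|\{g>2^j\}|\Bigr)^{1/n}\Bigl(\sum_{j\geq1}j^{-r/(n-1)}\Bigr)^{(n-1)/n}.
\]
Thus $\int\psi^{n/k}\log^r(e+\psi)\rho^n$ controls $\|g\|_{n,1}$. For $r=n-1$, apply Proposition~\ref{prop:sharp}(b) to a profile with
\[
\Phi(s)^{1/k}=\frac{s^{-1/n}}{\log(1/s)\,\log\log(1/s)}\qquad\text{for small }s.
\]
It lies in $L^{n/k}(\log L)^{n-1}$, and $\|\Phi^{1/k}\|_{n,1}=\infty$.
\end{proof}

Finally, let $\Capa_k(E)$ be the supremum of $\int_E(\rho+\ddc v)^k\wedge\rho^{n-k}$ over $(\rho,k)$-subharmonic functions $v$ with $-1\leq v\leq0$.

\begin{cor}
For $1\leq k<n$ and every Borel set $E\subseteq X$,
\[
|E|\leq C(X,\rho)\Capa_k(E)^{n/(n-k)}.
\]
\end{cor}

\begin{proof}
By inner regularity, we may assume that $E$ is compact and $a=|E|>0$. Choose a smooth $0\leq h\leq1$ with $h=1$ on $E$ and $|\{h>0\}|\leq2a$. Let $\psi=c(1+a^{-k/n}h)$, where $c\in[1/3,1]$ makes $\int\psi\rho^n=1$. Then $\|\psi^{1/k}\|_{n,1}\leq C$. By Theorem~\ref{thm:C}, the solution of $S_k(\rho+\ddc u)^k=\psi$ satisfies $-M\leq u\leq0$ for a uniform $M\geq1$. Testing the capacity with $u/M$ gives
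\[
\Capa_k(E)\geq M^{-k}\int_E\psi\rho^n\geq\tfrac13M^{-k}a^{1-k/n}.\qedhere
\]
\end{proof}

\end{document}
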